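# On the Speedup Factors for Sporadic Tasks with Many Self-Suspension Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies sporadic real-time tasks on one preemptive processor, where a job has at most $m$ computation segments separated by self-suspensions. Constant speedup factors are known for $m=2$, whereas the best published factor for general $m$ is quadratic in $m$. We give a deterministic online scheduler and a polynomial-time schedulability test with speedup factor $O(\log m)$. We prove unconditionally that a constant factor is impossible: every online scheduler has speedup factor $\Omega(\sqrt{\log m}/\log\log m)$. Finally, we show that our test is nearly optimal. Under the Satisfiability Hypothesis, no polynomial-time or pseudo-polynomial-time test has speedup factor $O((\log m)^{1-\varepsilon})$ for any $\varepsilon>0$.

## 1 Introduction and Models

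Let $\mathbf T=\{\tau_1,\dots,\tau_n\}$ be a set of sporadic tasks sharing one preemptive processor. Task $\tau_i$ has a *period* $T_i$ and a *relative deadline* $D_i\le T_i$. Its jobs are released at least $T_i$ apart, and a job released at time $r\ge0$ is due at $r+D_i$. Deadlines are *implicit* if $D_i=T_i$ for all $i$.

In the *segmented self-suspension* model, a job of $\tau_i$ follows a pattern $(C_i^1,S_i^1,\dots,S_i^{m_i-1},C_i^{m_i})$. Its $j$-th computation segment needs at most $C_i^j>0$ units of work. After that segment, the job suspends for at most $S_i^j$ time units. A scheduler can make up for a shorter execution by idling, and for a shorter suspension by holding the next segment back. We therefore assume that all these bounds are attained. Let $m\ge2$ be an upper bound on every $m_i$, and put

$$C_i=\sum_j C_i^j,\qquad a_i^j=\sum_{k<j}S_i^k,\qquad L_i=D_i-a_i^{m_i}.$$

We call $a_i^j$ the *position* of segment $j$. The *laxity* $L_i$ is the total time that a job may spend executing or waiting. On a processor of *speed* $s$, work $C$ takes time $C/s$, while suspensions, periods and deadlines are unchanged. Logarithms are to base 2.

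A task system is *feasible* at speed $s$ if every release pattern has a schedule that meets all deadlines. An *online scheduler* knows the task parameters but learns of each release only when it occurs. It has *speedup factor* $\rho(m)$ if, at speed $\rho(m)$, it meets all deadlines of every system that is feasible at speed 1. A *schedulability test* receives a system and a speed $s$, and may accept only if the system is feasible at speed $s$. It has speedup factor $\rho(m)$ if it accepts whenever the system is feasible at speed $s/\rho(m)$.

Ridouard et al. [18] proved that deciding feasibility is strongly NP-hard already for $m=2$. The known guarantees for sporadic tasks use *fixed-relative-deadline* (FRD) scheduling, in which each segment has a window at a fixed distance from the release of its job. For $m=2$, Chen and Liu [7] and von der Brüggen et al. [21] obtained speedup factor 3. For general $m$, Huang and Chen [13] obtained a factor quadratic in $m$. Other work optimizes the fixed windows [17, 22] or treats frame-based systems [6]; see [8] for a survey. To our knowledge, it has remained open whether a constant speedup factor is possible for general $m$, and no sublinear factor was known.

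**Contribution:** We answer this question and determine the best speedup factor of efficient tests up to a factor $(\log m)^{o(1)}$.

- Section 3 gives an online scheduler and a polynomial-time test with speedup factor $O(\log m)$. The factor does not depend on the number of tasks or on their periods.
- Section 4 shows that every FRD scheduler has speedup factor $\Omega(m)$, and that the necessary conditions used by our test cannot give $o(\log m)$.
- Section 5 shows that every online scheduler, regardless of its running time, has speedup factor $\Omega(\sqrt{\log m}/\log\log m)$.
- Section 6 excludes efficient tests with speedup factor $O((\log m)^{1-\varepsilon})$. This is the only result that needs a complexity assumption.

All the lower bounds hold for implicit-deadline tasks with a common period.

## 2 Necessary Conditions for Feasibility

If a job of $\tau_i$ released at $r$ meets its deadline, then its $j$-th segment runs within $[r+a_i^j,\ r+a_i^j+L_i]$. We call this interval the *envelope* of the segment. Define

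$$w_i(t)=\max_x\sum_{j:\ x\le a_i^j\le x+t}C_i^j .$$

As in [7, 13], we compare against conditions on processor demand.

**Lemma 1.** *A system that is feasible at speed 1 satisfies the following conditions, which can be checked in polynomial time.*

- *Condition 1: $C_i\le L_i$ for every $i$.*
- *Condition 2: $\sum_i C_i/T_i\le1$.*
- *Condition 3: $\sum_{i:\,L_i\le t}w_i(t)\le 2t$ for every $t>0$.*

**Proof.** Condition 1 follows by releasing a single job, and Condition 2 by releasing all tasks periodically. For Condition 3, release one job of each task with $L_i\le t$, so that the intervals attaining the maxima $w_i(t)$ coincide in time. The envelopes of the segments counted then lie in one interval of length $2t$.

The left side of Condition 3 is a right-continuous step function. It jumps only at the values $L_i$ and $a_i^j-a_i^k$, so only these values need to be checked. ∎

## 3 EDF with Run-Time Offsets

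Throughout this section, Conditions 1–3 hold and $\lambda=\lceil\log 4m\rceil\ge3$.

The scheduler postpones each job by one offset, chosen at its release, and then applies earliest-deadline-first (EDF) to the segments. Separating chains of operations by initial delays is an idea of Leighton, Maggs and Rao [14]. We choose the delays with an exponential potential, as is customary in online load balancing. For temporary jobs, the analysis of Azar et al. [2] loses a logarithm of the number of machines and of the ratio of job durations. Lemma 3 avoids the corresponding loss here.

### 3.1 Windows

Give segment $j$ of $\tau_i$ the relative deadline $d_i^j=(C_i^j+L_i/m)/4$. For a job released at $r$ with *offset* $\delta\in[0,L_i/2]$, the *window* of segment $j$ is

$$W^j=[b^j,\ b^j+d_i^j),\qquad b^j=r+\delta+a_i^j+\sum_{k<j}d_i^k .$$

Condition 1 gives $\sum_jd_i^j\le L_i/2$. Hence each window lies in its envelope and in $[r,r+D_i)$. Consecutive windows are separated by exactly the suspension time. It therefore suffices to execute every segment within its window.

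Partition the tasks into *bands*. For each integer power $\Lambda$ of $4m$, one band consists of the tasks with $\Lambda\le L_i<4m\Lambda$. Its *grid points* are the multiples of $g=\Lambda/(4m)$. Note that $d_i^j\ge L_i/(4m)\ge g$.

The *candidate offsets* of a job $J$ of $\tau_i$ are the multiples of $g$ in $[0,L_i/2]$. Given an offset, the *load* of $J$ on a grid point $x$ is

$$y_J(x)=\begin{cases}C_i^j/(4d_i^j)&\text{if }x\in W^j\text{ for some }j,\\0&\text{otherwise.}\end{cases}$$

Thus $0\le y_J(x)\le1$. Put $p_i=w_i(L_i)/L_i$ and $e_i=C_i/(2g)$.

**Lemma 2.**

1. *For every offset, $C_i^j/(8g)\le\sum_{x\in W^j}y_J(x)\le C_i^j/(2g)$. In particular, $\sum_xy_J(x)\le e_i$.*
2. *For every $x$, the average of $y_J(x)$ over the candidate offsets is at most $p_i$.*
3. *Within one band, $\sum_ip_i\le4\lambda$ and $\sum_ie_i\le16m^3$.*

**Proof.** A half-open interval of length $d\ge g$ contains between $d/(2g)$ and $2d/g$ multiples of $g$. This proves part 1.

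For the same reason, at most $2d_i^j/g$ candidates put $x$ in $W^j$, and together they contribute at most $C_i^j/(2g)$. A segment can contribute only if $x-r-L_i\le a_i^j\le x-r$. The sum over all candidates is therefore at most $w_i(L_i)/(2g)$. There are at least $L_i/(2g)$ candidates, which proves part 2.

By Condition 3, the tasks with $t/2\le L_i<t$ satisfy $\sum p_i\le4$. A band is covered by $\lambda$ such ranges. Also, within a band, $\sum C_i\le m\sum w_i(4m\Lambda)\le8m^2\Lambda$. This proves part 3. ∎

### 3.2 Choosing the Offsets

We use the folklore device of two shifted interval hierarchies. For $\ell\in\mathbb Z$, the *cells of level $\ell$* are the intervals $3^\ell[z,z+1)$ in the first family and $3^\ell[z+\frac12,z+\frac32)$ in the second family, where $z\in\mathbb Z$. In each family, every cell lies in a cell of the next level.

The *level* of $\tau_i$ is the least $\ell$ with $3^\ell\ge2T_i$. The interior of $[r,r+T_i)$ contains at most one multiple of $3^\ell/2$. Hence this interval lies in a level-$\ell$ cell of one of the families, and we assign the job released at $r$ to such a cell. Since $3^\ell<6T_i$, **a cell is assigned at most five jobs of each task**.

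The jobs of one band and one family form a *group*. Each group is handled separately.

**Definition 1 (Offset rule).** Process the jobs of a group in order of release. Write $p_J=p_i$ for a job $J$ of $\tau_i$. With products taken over the jobs processed so far, let

$$A(x)=\prod_J(1+y_J(x)),\qquad B(x)=\prod_{J:\ x\in\operatorname{cell}(J)}(1+p_J),\qquad \mu(x)=\frac{A(x)-1}{B(x)} .$$

The next job $J$ receives a candidate offset that minimizes $\sum_x\mu(x)y_J(x)$.

There are $O(m^2)$ candidates, and each loads $O(m^2)$ grid points. At time $r$, the value $\mu(x)$ for $x\ge r$ depends only on jobs whose cells contain $r$. There are at most $5n$ of these. The rule thus takes polynomial time per release.

**Lemma 3.** *For every release pattern, the total load of a group on any grid point is at most $61\lambda$.*

**Proof.** At any moment, we restrict all functions to the grid points at or after the current time. For such a function $\phi$, let $|\phi|$ be its sum and $\phi(I)$ its sum over $I$.

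Suppose that a job of $\tau_i$ with cell $I$ is processed, and let $y$ be its chosen load. Outside $I$, the function $\mu$ does not change. On $I$, it becomes

$$\frac{\mu}{1+p_i}+\nu,\qquad\text{where }\ \nu(x)=\frac{y(x)\,(\mu(x)+1/B(x))}{1+p_i}\ge0 .$$

The chosen offset is at least as good as the average candidate. Since $B\ge1$, Lemma 2 gives

$$|\nu|\le\frac{p_i}{1+p_i}\,\mu(I)+e_i.\tag{1}$$

We maintain a decomposition $\mu=\sum_\ell\mu_\ell$ into nonnegative functions. The function $\mu_\ell$ will be supported in the level-$\ell$ cell that contains the current time. Consequently, $\mu_\ell$ is zero whenever a new level-$\ell$ cell begins.

Let $\ell^*$ be the level of the job being processed. We update the decomposition in three steps:

- Divide every $\mu_\ell$ by $1+p_i$ on $I$. This removes the amount $\frac{p_i}{1+p_i}\mu_\ell(I)$ from level $\ell$.
- Add nonnegative multiples of $\nu$ to the levels $\ell>\ell^*$, until each has recovered the amount it lost or $\nu$ is used up.
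- Add the rest of $\nu$ to level $\ell^*$.

The support property is preserved, because $I$ lies in the current cell of every level $\ell\ge\ell^*$. No $|\mu_\ell|$ with $\ell\ne\ell^*$ increases. By (1), the amount added in the last step is at most $\frac{p_i}{1+p_i}\sum_{\ell\le\ell^*}\mu_\ell(I)+e_i$, in terms of the values before the update. After subtracting its own loss, level $\ell^*$ therefore grows by at most

$$p_i\sum_{\ell<\ell^*}|\mu_\ell|+e_i .$$

Let $X_\ell=5\sum p_i$ and $E_\ell=5\sum e_i$, summed over the tasks of level $\ell$ in the band. Let $G_\ell$ be the supremum of $\sum_{k\le\ell}|\mu_k|$ over the whole run. It is zero below the lowest task level. Since $\mu_\ell$ starts from zero in every level-$\ell$ cell,

$$G_\ell\le(1+X_\ell)G_{\ell-1}+E_\ell .$$

By Lemma 2, we have $\sum X_\ell\le20\lambda$ and $\sum E_\ell\le80m^3$. Hence $|\mu|\le80m^3\exp(20\lambda)$ at all times.

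A grid point $x$ lies in one cell per level, so $B(x)\le\exp(20\lambda)$. Every job that loads $x$ is processed by time $x$. Using $2^y\le1+y$ on $[0,1]$ and $4m\le2^\lambda$, we obtain

$$2^{\sum_Jy_J(x)}\le A(x)\le1+80m^3\exp(40\lambda)\le2^{61\lambda}.\qquad∎$$

### 3.3 The Speedup Factor

We use the classical demand criterion [9, 12]. At speed $s$, EDF completes independent preemptive jobs within their windows if, for every interval $I$, the jobs whose windows lie in $I$ need at most $s|I|$ work.

**Theorem 1.** *Under Conditions 1–3, EDF with the offsets of Definition 1 meets all deadlines at speed*

$$\sigma(m)=\min\{16m+1,\ 4000\lceil\log4m\rceil\}.$$

*Hence this scheduler and a polynomial-time test for it have speedup factor $O(\log m)$.*

**Proof.** Fix a half-open interval $I$ of length $t$, and consider the segments whose windows lie in $I$. The positions of such segments of one job differ by at most $t$, so one job contributes at most $w_i(t)$ work. At most $t/T_i$ jobs of $\tau_i$ have $[r,r+T_i)\subseteq I$, and at most two others meet $I$. Thus $\tau_i$ contributes at most

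$$tC_i/T_i+2w_i(t).\tag{2}$$

Tasks with $L_i>4mt$ contribute nothing, since all their windows are longer than $t$. Sum (2) over the other tasks and apply Condition 2, and Condition 3 at $4mt$. This gives the bound $(16m+1)t$, for any choice of offsets.

For the logarithmic bound, the same calculation shows that the tasks with $L_i\le t$ contribute at most $5t$. The tasks with $t<L_i\le4mt$ lie in at most two bands, so their jobs lie in at most four groups. If a group contributes at all, then $g\le t$, and $I$ contains at most $2t/g$ of its grid points. By Lemmas 2 and 3, the group contributes at most

$$8g\cdot\frac{2t}{g}\cdot61\lambda=976\lambda t .$$

The total is at most $(5+3904\lambda)t\le4000\lambda t$.

Given a speed $s$, the test multiplies all execution times by $\sigma(m)/s$ and checks Conditions 1–3. Its speedup factor is $\sigma(m)$ by Lemma 1. ∎

## 4 Layered Task Systems

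All our lower bounds use task systems of the following form. From now on, $L_k$ is indexed by layers.

**Definition 2 (Layered system).** Given $K$ and $m$, put

$$L_k=64^k,\qquad R=2L_K^2,\qquad P=4L_K,\qquad N=2Km^2L_K .$$

For $k=1,\dots,K$, layer $k$ consists of $N$ identical tasks with at most $m$ segments:

- All tasks of all layers have the same period and deadline $T$.
- Every segment in layer $k$ needs $L_k/N$ work.
- The first position is $0$ and the last is $T-L_k$, so the laxity is $L_k$. The other segments are called *inner*.
- Consecutive positions are at least $2L_K$ apart.

The *weight* of a set of jobs is its cardinality divided by $N$.

### 4.1 Forcing a High Speed

The *delay* of a job at time $t$ is the time since its release minus the time it has spent suspended. It is nondecreasing. If a job of layer $k$ meets its deadline, its delay is at most $L_k$ up to its completion. While a segment is ready or running, the current time equals the start of its envelope plus the delay.

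A sequence of *probes* consists of $R$ unit intervals $[y_u,y_u+1]$, for $u=0,\dots,R-1$, with $y_{u+1}\ge y_u+P$. Let $[z,z+Z]$ be one of the ranges $[0,L_k]$, $[0,L_k/2]$ and $[L_k/2,L_k]$. A job of layer $k$ *faces* the probes in this range if, for every $u$, one of its envelopes starts at $y_u-z-(u\bmod Z)$.

**Lemma 4.** *Suppose that jobs of total weight $\omega$ face the same probes. Suppose also that a schedule at speed $s$ keeps the delay of each job in its range, from the arrival of the first to the completion of the last of these $R$ segments. Then $s\ge\omega/2$.*

**Proof.** Split the $R$ segments of one job into $R/Z$ consecutive blocks of $Z$ segments. The delay is nondecreasing. So in at most $Z-1$ blocks is there an integer strictly between the initial and the final delay.

In any other block, the delay stays in $[z+i,z+i+1]$ for some integer $0\le i<Z$. The segment of that block with $u\bmod Z=i$ then runs entirely inside its probe. There are at least $R/Z-Z\ge R/(2Z)$ such blocks. Hence the job performs at least $R/(2N)$ work inside the probes. Summing over the jobs gives $\omega R/2\le sR$. ∎

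### 4.2 Scheduling at a Low Speed

Fix a release pattern, and label each job *front* or *back*. For a job of layer $k$, set $o=0$ or $o=7L_k/8$, respectively. If the job is released at $r$, the *zone* of its segment at position $a^j$ is

$$r+a^j+o+[0,L_k/8).$$

Let $f_k(t)\in[0,1]$ be the weight of the layer-$k$ jobs for which $t$ lies in the zone of an inner segment.

**Lemma 5.** *Let $h\ge0$. Suppose that, for every $k$ and within every interval of length $T$, the times at which $\sum_{l<k}f_l(t)>h$ have measure at most $L_k/64$. Then all deadlines of the release pattern can be met at speed $32(h+3)$.*

**Proof.** Define $\bar f_k\le1$ like $f_k$, but using all segments. We *pause* layer $k$ whenever $\sum_{l<k}\bar f_l(t)>h+1$. The unpaused layers always form a prefix $1,\dots,k^*$, and $\sum_{l\le k^*}\bar f_l(t)\le h+2$.

A half-open interval of length $T$ meets at most two jobs of each task. The integral of $\sum_{l<k}(\bar f_l-f_l)$ over it is therefore at most $\sum_{l<k}L_l/2\le L_k/64$. By Markov's inequality and the hypothesis, layer $k$ is paused for at most $F=L_k/32$ time units in any such interval.

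Fix $k$, and let the clock $\theta(t)$ measure the unpaused time of layer $k$ up to $t$. Jobs of this layer with the same label and the same value $c=\lceil\theta(r)\rceil$ form a *cohort*. Give the members of a cohort the numbers $i=0,\dots,m-1$ cyclically, in order of release. Run segment $j$ of a member numbered $i$ at rate $32m/N$ while the layer is unpaused and

$$\theta(t)\in c+o+a^j+\bigl[(i+j-1)F/m,\ (i+j)F/m\bigr).$$

This supplies exactly $L_k/N$ work. Consecutive segments are separated by their suspension time on the clock, and hence by at least that much real time.

Call the cohort *busy* at $t$ if $\theta(t)\in c+o+a^j+[0,2F)$ for some $j$. This $j$ is unique, and members run only while the cohort is busy. Since $F\ge1$, a member released at $r\le t$ then satisfies

$$o+a^j\le\theta(t)-\theta(r)<o+a^j+3F .$$

By time $r+o+a^j+4F\le r+T$, the clock has advanced by at least $o+a^j+3F$ since $r$. As $4F=L_k/8$, it follows that $t$ lies in the zone of segment $j$ of that member. It also follows that every segment finishes by the end of its zone, so all deadlines are met.

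A busy cohort with $n'$ released members runs at most $n'/m+1$ of them at a time. At most $2mL_K$ cohorts of the layer are busy at once. The rate of an unpaused layer is thus at most

$$\frac{32m}{N}\left(\frac{N\bar f_k(t)}m+2mL_K\right)=32\left(\bar f_k(t)+\frac1K\right).$$

The total rate is at most $32(h+3)$. Every bounded time interval splits into finitely many pieces on which each segment has a constant rate. Running the segments one after another within each piece gives an ordinary preemptive schedule. ∎

The two lemmas already show the limits of fixed windows and of Conditions 1–3.

**Corollary 1.** *Every FRD scheduler has speedup factor at least $m/96$.*

**Proof.** Take a layered system with $K=1$ and exactly $m$ segments per task. It is feasible at speed 96, by Lemma 5 with $h=0$. Under FRD scheduling, every task has a window of length at most $L_1/m$. Release the tasks so that these windows start together. Then $L_1$ work is due within time $L_1/m$, which needs speed $m$. ∎

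**Corollary 2.** *Some systems satisfy Conditions 1–3 but are feasible only at speed $\Omega(\log m)$.*

**Proof.** Let $m=R+2$ and $T=(R+1)P$. Give layer $k$ the inner positions $(u+1)P-(u\bmod L_k)$ for $0\le u<R$. Under a simultaneous release, all jobs face the same probes in their full ranges. Lemma 4 gives $s\ge K/2=\Omega(\log m)$.

Conditions 1 and 2 hold because $m\le N$ and $m\sum_kL_k\le T$. The left side of Condition 3 is at most $\sum_{k:L_k\le t}L_k\,(1+t/(2L_K))\le\frac{64}{63}\cdot\frac32t\le2t$. ∎

## 5 Online Scheduling: How Much Speed Is Unavoidable?

We now give each job an early and a late phase. A job can escape congestion in its early phase only by accepting a large delay, which exposes it to congestion in its late phase. In the manner of the lower bounds for online assignment [3], the adversary follows the jobs that the scheduler has delayed.

**Definition 3 (The system $\mathbf T^{on}$).** Let $H\ge2$ be an integer, and put $K=H^2$, $W_k=64^kR$, $T=3W_KP$ and $m=R+W_K+2\le2^{18K+2}$. The inner positions of layer $k$ are:

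- *early phase:* $uP-(u\bmod(L_k/2))$ for $R\le u<2R$;
- *late phase:* $uP-L_k/2-(u\bmod(L_k/2))$ for $2W_k\le u<3W_k$.

**Lemma 6.** *An online scheduler that always meets the deadlines of $\mathbf T^{on}$ needs speed at least $H/4$.*

**Proof.** Suppose that its speed is $s<H/4$. The adversary works in stages $g=1,\dots,H$, starting at $r_1=0$. At time $r_g$, it releases one job of every task in the $H$ highest layers not yet used.

These jobs complete their early phases by time $r_g+2RP$. Call such a job of layer $k$ *slow* if its delay at the end of its early phase exceeds $L_k/2$. Every job of the stage faces the probes $y_u=r_g+(R+u)P$ in the range $[0,L_k/2]$. By Lemma 4, the jobs that are not slow have weight at most $2s<H/2$. So some layer $k_g$ of this stage has slow jobs of weight more than $1/2$. Having observed this layer, the adversary sets

$$r_{g+1}=r_g+2W_{k_g}P>r_g+2RP .$$

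Since $3W_{k_{g+1}}\le W_{k_g}$, the intervals $[r_g+2W_{k_g}P,\ r_g+3W_{k_g}P)$ are nested. All of them contain the points $y_u=r_{H+1}+uP$ for $0\le u<R$. Moreover, every $r_g$ is a multiple of $RP$, and every $L_k/2$ divides $R$. Hence the slow jobs of each layer $k=k_g$ face these last probes in the range $[L_k/2,L_k]$. Their delays stay in that range, and their total weight exceeds $H/2$. Lemma 4 gives $s>H/4$, a contradiction. ∎

It remains to show that *every* release pattern can be scheduled at a much lower speed. We use a halving argument like the one behind heavy-path decompositions [19].

**Lemma 7.** *Consider a set of jobs with weight at most 1 in each layer, and let $\Delta_k=64^k\Delta_0>0$. Suppose that each job of layer $k$ has two nonempty subsets of a common metric space, which are at distance at least $\Delta_k$ and whose union has diameter at most $6\Delta_k$. Then one subset per job can be selected so that each point is covered by weight at most $\log K+3$.*

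**Proof.** Place the weight of each job at an arbitrary point of its first subset. The open $\Delta_k/2$-neighbourhoods of the two subsets of a layer-$k$ job are disjoint. Select a subset whose neighbourhood carries no more weight than the other.

Fix a point $x$. Let $M_k\le K$ be the weight in the open ball of radius $7\Delta_k$ around $x$. The jobs of layer $k$ that cover $x$ have weight at most $\min\{1,M_k\}$.

Suppose that there is such a job. Its selected neighbourhood contains the ball of radius $7\Delta_{k-1}$ around $x$, and both its neighbourhoods lie in the ball of radius $7\Delta_k$. Hence $M_{k-1}\le M_k/2$. Going through the layers that cover $x$ from the highest down, their total weight at $x$ is at most

$$\sum_{i\ge0}\min\{1,K2^{-i}\}\le\log K+3.\qquad∎$$

**Lemma 8.** *$\mathbf T^{on}$ is feasible at speed $32(4\log K+15)$.*

**Proof.** Fix a release pattern, and divide the jobs into batches according to $\lfloor r/T\rfloor$. A batch contains at most one job per task. We apply Lemma 7 twice to each batch.

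First, work on the time axis. The early and late envelopes of a layer-$k$ job lie, respectively, in

$$[r,\ r+W_kP]\qquad\text{and}\qquad[r+(2W_k-1)P,\ r+3W_kP].$$

Apply Lemma 7 with $\Delta_k=W_kP/2$. This selects one phase of each job. Whatever the labels, the zones of the selected phases cover any time with weight at most $\log K+3$.

Second, work on the circle $\mathbb R/P\mathbb Z$, and consider the other phase of each job. If it is the early phase, its zones lie modulo $P$ in

$$r+[-L_k/2,\ L_k/8]\ \text{ for the label front},\qquad r+[3L_k/8,\ L_k]\ \text{ for the label back}.$$

If it is the late phase, both arcs are shifted by $-L_k/2$. Apply Lemma 7 with $\Delta_k=L_k/4$ to choose the labels. The zones of these phases then also cover any time with weight at most $\log K+3$.

At any time, only two batches can have zones. Therefore $\sum_kf_k(t)\le4\log K+12$ for all $t$, and Lemma 5 applies. ∎

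**Theorem 2.** *Every online scheduler for segmented self-suspending sporadic tasks has speedup factor $\Omega(\sqrt{\log m}/\log\log m)$.*

**Proof.** Given a large $m$, take the largest $H$ with $2^{18H^2+2}\le m$. Scale the execution times of $\mathbf T^{on}$ so that the speed in Lemma 8 becomes 1. By Lemma 6, the speedup factor is at least $H/(128(8\log H+15))$. ∎

## 6 Computational Complexity

We use the Satisfiability Hypothesis (SH) of Stearns and Hunt [20] in the following form: for no $\delta>0$ can 3SAT with $M$ clauses be decided deterministically in time $O(2^{M^{1-\delta}})$. See [4, 15] for equivalent forms, one of which is called Almost-ETH. The recently announced slightly subexponential algorithms for 3SAT do not contradict SH [4].

As in Chen's coNP-hardness proof for fixed-priority analysis [5], the witness of a deadline miss will be a release pattern in which tasks with long periods choose which segments they meet. Here the miss must occur under every scheduler, and at a much higher speed.

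**Definition 4.** A *coloured graph* with parameters $K$ and $q\ge2$ is a bipartite graph. Its left side $V$ is partitioned into $V_1,\dots,V_K$. Its right side $U$ has a colouring $\chi:U\to\{0,\dots,R-1\}$, where $R=2^{12K+1}$ as before. The graph is

- *rich* if some vertices $v_1\in V_1,\dots,v_K\in V_K$ have common neighbours of all $R$ colours;
- *sparse* if any $q$ vertices from distinct parts $V_k$ have at most $2^q$ common neighbours.

### 6.1 From Coloured Graphs to Task Systems

Let $\Gamma=|V|+|U|$, and define the *marks* $\xi_i=2\Gamma^2i+i^2$ for $1\le i\le\Gamma$. The sum $\xi_i+\xi_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. So a nonzero difference of two marks determines the ordered pair of marks.

**Definition 5 (The system $\mathbf T^{red}$).** Give the vertices $u\in U$ distinct marks $\beta_u$, increasing with the colour. Give the vertices $v\in V$ distinct numbers $\alpha_v$, each equal to $2\xi_\Gamma$ times a mark. For every edge $(v,u)$ with $v\in V_k$, layer $k$ has an inner segment at position

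$$P(\alpha_v+\beta_u)-(\chi(u)\bmod L_k).$$

Put $T=P(1+\max_v\alpha_v+\max_u\beta_u)$ and $m=\Gamma^2+2$.

The integers $\alpha_v+\beta_u$ are distinct and positive, so this is a layered system. After multiplying all parameters by $N$, they are integers. These integers and the number of tasks are polynomial in $\Gamma$ and $R$.

**Lemma 9.** *If the graph is rich, then $\mathbf T^{red}$ is infeasible at every speed below $K/2$.*

**Proof.** Let $u_c$ be a common neighbour of $v_1,\dots,v_K$ with colour $c$. Release all tasks of layer $k$ at time $T-P\alpha_{v_k}$. Every job faces the probes $y_c=T+P\beta_{u_c}$ in its full range. Apply Lemma 4 with $\omega=K$. ∎

**Lemma 10.** *If the graph is sparse, then $\mathbf T^{red}$ is feasible at speed $32(q+3)$.*

**Proof.** Fix a release pattern and label every job front. Take $q$ jobs from layers $k_1<\dots<k_q$. A *coincidence* is a choice of one inner segment from each of these jobs such that the zones have a common point. We claim that there are at most $2^q$ coincidences.

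Consider two different coincidences, with common points $t$ and $t'$. Suppose that one of the jobs uses the edges $(v,u)$ and $(v',u')$ in them. Every point in the zone of $(v,u)$ is at distance less than $L_K=P/4$ from $r+P(\alpha_v+\beta_u)$. Hence

$$(\alpha_v-\alpha_{v'})+(\beta_u-\beta_{u'})$$

is the integer nearest to $(t-t')/P$, and is the same for all $q$ jobs. The first term is a multiple of $2\xi_\Gamma$, and the second has absolute value less than $\xi_\Gamma$. So each term is separately the same for all the jobs.

The jobs use different parts of $V$. The first term must therefore be zero, and $v=v'$ for each job. The coincidences differ, so the second term is nonzero, and all the jobs have the same pair $(u,u')$. Thus, if there are at least two coincidences, each job uses one left vertex throughout, and the coincidences correspond to distinct common neighbours of these $q$ vertices. This proves the claim.

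The common part of the zones in a coincidence has length at most $L_{k_1}$. A half-open interval $I$ of length $T$ meets at most $2N$ jobs of each layer. Therefore

$$\int_I f_{k_1}(t)\cdots f_{k_q}(t)\,dt\le4^qL_{k_1}.$$

Let $Q_k(t)=\sum_{k_1<\dots<k_q<k}f_{k_1}(t)\cdots f_{k_q}(t)$. Summing a geometric series for each of the $q$ gaps in $k_1<\dots<k_q<k$ gives

$$\int_IQ_k(t)\,dt\le(4/63)^qL_k\le L_k/64 .$$

If $\sum_{l<k}f_l(t)>q$, then $Q_k(t)\ge1$. Indeed, moving two values in $(0,1)$ apart while preserving their sum cannot increase an elementary symmetric polynomial. Repeating this until at most one value is fractional leaves at least $q$ values equal to 1. So Lemma 5 applies with $h=q$. ∎

### 6.2 From Formulas to Coloured Graphs

Dinur's PCP theorem [10] gives a constant $\eta\in(0,1)$ and a polynomial-time map from 3SAT formulas with $M_0$ clauses to 3SAT formulas with $M\le M_0(\log M_0)^{O(1)}$ clauses. Satisfiable formulas remain satisfiable. Unsatisfiable formulas become *$\eta$-unsatisfiable*: no assignment satisfies more than $(1-\eta)M$ clauses.

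The next reduction has subexponential size and uses partial assignments as vertices, in the style of [1, 15]. It combines a Nisan–Wigderson design [16] with a Reed–Solomon code.

**Lemma 11.** *Fix $0<\gamma<1/6$. From a 3SAT formula with a sufficiently large number $M$ of clauses, one can construct in time $2^{O(M^{1-\gamma}\log M)}$ a coloured graph with $q=\lceil M^\gamma\rceil$ and $K=\Theta(M^{1-4\gamma})$. The graph is rich if the formula is satisfiable, and sparse if it is $\eta$-unsatisfiable.*

**Proof.** Put $d=\lceil M^{1-2\gamma}\rceil$. Let $K$ be the largest integer with $R=2^{12K+1}\le\exp(\eta^2d^2/(12M))$. Then $K=\Theta(M^{1-4\gamma})$.

A random set of $d$ clauses meets a fixed set of $d$ clauses in more than $(1+\eta/2)d^2/M$ clauses with probability at most $\exp(-\eta^2d^2/(12M))\le1/R$. This is the Chernoff bound, which also holds for sampling without replacement [11]. A greedy search through all $d$-sets therefore finds sets $A_0,\dots,A_{R-1}$ of $d$ clauses whose pairwise intersections have size at most $(1+\eta/2)d^2/M$.

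Suppose that $\ell\ge1$ of these sets lie within a set of at most $(1-\eta)M$ clauses. Apply the Cauchy–Schwarz inequality to the numbers of these sets containing each clause:

$$\frac{(\ell d)^2}{(1-\eta)M}\le\ell d+\ell^2\Bigl(1+\frac\eta2\Bigr)\frac{d^2}M .$$

For large $M$, this yields

$$\ell\le\frac{2M}{\eta d}\le2^q.\tag{3}$$

Divide the variables into $b\le\lceil3M/q\rceil$ blocks of $q$ variables, adding unused variables if necessary. Choose a prime $p$ with $K<p\le2K$. Read a truth assignment to a block as the 0/1 coefficients of a polynomial of degree less than $q$ over $\mathbb F_p$. The graph is defined as follows:

- $V_k=\{k\}\times\mathbb F_p^{\,b}$, so a left vertex has one field element for each block.
- A right vertex of colour $c$ is an assignment to all blocks that contain a variable of $A_c$, such that all clauses of $A_c$ are satisfied.
- A vertex $v\in V_k$ is adjacent to $u$ if, for every block assigned by $u$, the polynomial of that block evaluated at $k$ equals the corresponding entry of $v$.

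We have $|V|=Kp^b$ and $|U|\le R\,2^{3dq}$. The graph and the greedy search therefore fit within the stated time.

Given a satisfying assignment, let $v_k$ list the values of its block polynomials at $k$. The restrictions of the assignment are common neighbours of all colours, so the graph is rich.

Now let the formula be $\eta$-unsatisfiable, and take $q$ left vertices from distinct parts. They prescribe the value of every block polynomial at $q$ distinct points. So at most one truth assignment to each block is consistent with them. All their common neighbours are therefore restrictions of a single assignment. There is at most one common neighbour of each colour $c$, and there is one only if this assignment satisfies $A_c$. By (3), the graph is sparse. ∎

**Theorem 3.** *Assume SH, and let $0<\varepsilon<1$. No polynomial-time or pseudo-polynomial-time schedulability test for segmented self-suspending sporadic tasks has speedup factor $O((\log m)^{1-\varepsilon})$.*

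**Proof.** Suppose that such a test exists, and put $\gamma=\varepsilon/6$. Given a formula with $M_0$ clauses, apply Dinur's theorem, Lemma 11 and Definition 5. Run the test on $\mathbf T^{red}$ with speed $K/3$.

If the formula is satisfiable, the test rejects by Lemma 9. Otherwise, the system is feasible at speed $32(q+3)$ by Lemma 10. Since $\log m=O(M)$,

$$32(q+3)\cdot O((\log m)^{1-\varepsilon})=O(M^{1-5\gamma})=o(K).$$

So the test accepts when $M$ is large.

The size of the system and all its numbers are $2^{O(M^{1-\gamma}\log M)}$. We have thus decided 3SAT in time $O(2^{M_0^{1-\gamma/2}})$, contrary to SH. ∎

## 7 Conclusions and Discussions

Sporadic tasks with arbitrarily many self-suspension intervals admit no online scheduler with a constant speedup factor. With fixed windows, the best factor is $\Theta(m)$. Choosing one offset per job at run time reduces it to $O(\log m)$. Under SH, no efficient schedulability test can lower the exponent of this logarithm.

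We have not optimized the constant in Theorem 1, and it is too large for direct practical use. For online schedulers that need not come with an efficient test, our bounds leave a gap between $\sqrt{\log m}/\log\log m$ and $\log m$.
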